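\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Frieze patterns, the Virasoro orbit and the area of an inscribed polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Ovsienko and Tabachnikov that the Virasoro orbit $\Diff_+(S^1)/\PSL_2(\R)$, with Kirillov's form, is a continuous limit of the spaces of Coxeter's friezes, with the cluster form. Up to constant factors, Kirillov's form is the area of a closed plane curve, and the cluster form is the area of a polygon inscribed in it. The proof replaces the formal limit by convergence with an error term.
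\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives a short proof of a theorem that links two spaces, each carrying a natural closed $2$-form:
\begin{enumerate}
\item the space $\cF_n$ of positive \emph{Coxeter frieze patterns} of period $n$, with the cluster (pre)symplectic form $\om_n$;
\item the coadjoint orbit $\cO=\Diff_+(S^1)/\PSL_2(\R)$ of the \emph{Virasoro algebra}, with Kirillov's form $\om_K$ of central charge $c\neq0$.
\end{enumerate}

Ovsienko and Tabachnikov \cite{OT} discovered that the second space is a continuous limit of the first. Their argument has two halves. A formal expansion of the frieze rule leads to the Liouville equation, whose solutions with suitable boundary conditions are identified with the points of $\cO$. Then the sum defining $\om_n$ is formally replaced by an integral. This integral is matched with $\om_K$ by rewriting both in an affine coordinate on $\RP^1$, through a computation with the Schwarzian derivative.

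Tabachnikov \cite{Tab} recently treated $2$-friezes along similar lines. There too the limit is formal, and the required expression for the continuous form is quoted from \cite{GO}, which relies on the Kupershmidt--Wilson theorem \cite{KW}. Related comparisons of discrete and continuous forms occur in Teichm\"uller theory; see \cite{Pen,SWW,Che}.

Since \cite{OT} does not define convergence, we first fix its meaning. Let $S^1=\R/T\Z$ and $\eps=T/n$. A sequence of friezes $(v_{i,j})\in\cF_n$, $n\to\infty$, \emph{converges} to a smooth function $F$ on $\R^2$ if
\begin{equation}\label{conv}
F(i\eps,j\eps)=(1+o(1))\,\eps\,v_{i,j}\qquad\text{uniformly in } i,j\in\Z.
\end{equation}
A point of $\cO$ is represented by a plane curve $\G$ (Section~\ref{orbit}). We put $F_\G(x,y)=[\G(x),\G(y)]$, where the bracket is the determinant.

\begin{theorem}\label{main}
The space $(\cO,\om_K)$ is a continuous limit of the spaces $(\cF_n,\om_n)$, in the following sense.
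\begin{enumerate}
\item[(i)] The map $\G\mapsto F_\G$ is a bijection from $\cO$ onto the set of all smooth limits of friezes. This set is also the set of closed continuous friezes of \cite{OT}.
\item[(ii)] There are explicit maps $\pi_n:\cO\to\cF_n$, for all $n\ge5$, such that $\pi_n(\G)$ converges to $F_\G$ for every $\G\in\cO$, and
\[
(\pi_n^*\om_n)(\xi,\eta)=-\frac1{2c}\,\om_K(\xi,\eta)+O(n^{-2})
\]
for all tangent vectors $\xi,\eta$ at $\G$.
\end{enumerate}
\end{theorem}

The constant factor only selects a member of Kirillov's one-parameter family of forms; it equals $1$ for $c=-1/2$. Even values of $n$, for which $\om_n$ is degenerate, need no separate treatment.

The idea is that two tangent vectors to $\cO$ determine a closed plane curve $P$. A one-line identity shows that Kirillov's form is a multiple of the area of $P$. If $\pi_n$ samples a single diagonal of $F_\G$, then the cluster form is exactly the shoelace formula for a polygon inscribed in $P$. Neither the Schwarzian derivative nor the Kupershmidt--Wilson theorem is needed, and we use nothing from \cite{OT} except definitions.

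Several ingredients are not new. The function $F_\G$, its relation to the Liouville and Hill equations, and the comparison of the two forms along one diagonal come from \cite{OT}. The area formula for $\om_K$ is the known free-field, or Miura, expression for this form \cite{AS,GO}; its third-order version is the one used in \cite{Tab}. Our contribution is to derive it directly from the definition of $\om_K$, and to combine it with the maps $\pi_n$, which reduce both limits to elementary estimates.

We close the introduction with a question. The convergence of $\pi_n(\G)$ rests on a subtraction-free formula for the entries of a frieze. Can similar formulas give convergence theorems for $2$-friezes, and for $\SL_k$-friezes?

\section{The space of Coxeter's friezes}

This section fixes notation and expresses a frieze through one of its diagonals. The material goes back to Coxeter \cite{Cox}.

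\subsection{Closed positive friezes}

\begin{definition}
A \emph{closed positive frieze} of period $n$, or of width $n-3$, is a real array $(v_{i,j})_{i,j\in\Z}$ that obeys the frieze rule
\[
v_{i,j}\,v_{i+1,j+1}-v_{i,j+1}\,v_{i+1,j}=1
\]
and the conditions
\[
v_{i,i}=0,\qquad v_{i,i+1}=v_{i,i+n-1}=1,\qquad v_{i,j+n}=-v_{i,j},\qquad v_{i,j}>0\ \text{ for } i<j<i+n.
\]
These arrays form the space $\cF_n$.
\end{definition}

In the usual picture, the rows are $j-i=\mathrm{const}$ and the South-East diagonals are $i=\mathrm{const}$. Positivity is the discrete counterpart of the positivity that \cite{OT} imposes on continuous friezes.

\subsection{Diagonal coordinates}

Put $a_i=v_{0,i}$, so that $a_1=a_{n-1}=1$. We will use the Pl\"ucker relation for four vectors in the plane:
\begin{equation}\label{pl}
[A,B][C,D]-[A,D][C,B]=[A,C][B,D].
\end{equation}

\begin{lemma}\label{diag}
Any positive numbers $a_2,\dots,a_{n-2}$ determine a unique frieze in $\cF_n$. Its entries are $v_{i,j}=[V_i,V_j]$ for some vectors with $V_{i+n}=-V_i$, and
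\begin{equation}\label{cox}
v_{i,j}=a_ia_j\sum_{k=i}^{j-1}\frac1{a_ka_{k+1}},\qquad 1\le i<j\le n-1.
\end{equation}
\end{lemma}

\begin{proof}
Set $V_0=(1,0)$ and $V_i=a_i\bigl(-\sum_{k=1}^{i-1}(a_ka_{k+1})^{-1},\,1\bigr)$ for $1\le i\le n-1$, and extend by $V_{i+n}=-V_i$. Then $[V_0,V_i]=a_i$, and the determinants $v_{i,j}=[V_i,V_j]$ satisfy (\ref{cox}). Hence $v_{i,i+1}=1$ for all $i$, and $v_{i,j}>0$ for $i<j<i+n$. The frieze rule is now a case of (\ref{pl}).

For uniqueness, note that the frieze rule recovers a diagonal from either of its neighbors, one entry at a time, starting at a zero and dividing only by positive entries.
\end{proof}

\section{Continuous friezes}

In this section we construct the maps $\pi_n$ and prove part (i) of Theorem~\ref{main}.

\subsection{The orbit as a space of plane curves}\label{orbit}

We use the standard model of $\cO$; see \cite{Kir}. Consider smooth curves $\G:\R\to\R^2$ such that
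\begin{equation}\label{curve}
[\G,\G']=1,\qquad \G(x+T)=-\G(x),\qquad [\G(x),\G(y)]>0\ \text{ for } x<y<x+T.
\end{equation}
In polar coordinates this means that $\G=(\theta')^{-1/2}(\cos\theta,\sin\theta)$, with $\theta'>0$ and $\theta(x+T)=\theta(x)+\pi$. So these curves are the lifts, unique up to sign, of the orientation preserving diffeomorphisms $S^1\to\RP^1$, and $\cO$ is their quotient by $\SL_2(\R)$. Each class has exactly one representative with
\begin{equation}\label{norm}
\G(0)=(1,0),\qquad \G'(0)=(0,1),
\end{equation}
and we identify $\cO$ with the set of these representatives.

Since $[\G,\G'']=0$, the curve solves a Hill equation $\G''+q\G=0$ with $T$-periodic $q$. We write $\varphi$ for the second coordinate of $\G$. Thus $\varphi=F_\G(0,\cdot)$, and $\varphi$ is positive on $(0,T)$ and has simple zeros at the points of $T\Z$.

\subsection{Friezes from curves}

\begin{definition}
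Let $\pi_n(\G)\in\cF_n$ be the frieze with diagonal
\[
a_i=\varphi(i\eps)/\eps,\qquad 2\le i\le n-2.
\]
\end{definition}

We sample only one diagonal, but the whole array converges.

\begin{proposition}\label{sample}
The friezes $\pi_n(\G)$ converge to $F_\G$, with $O(\eps^2)$ in place of $o(1)$ in (\ref{conv}).
\end{proposition}

\begin{proof}
Put $G_{i,j}=F_\G(i\eps,j\eps)/\eps$. Since $[\G,\G']=1$ and $[\G,\G'']=0$, Taylor's formula gives $G_{k,k+1}=1+O(\eps^2)$ uniformly in $k$. This applies to $G_{0,1}$ and to $G_{0,n-1}=G_{-1,0}$, so $G_{0,k}=(1+O(\eps^2))\,a_k$ for all $1\le k\le n-1$.

For $1\le i<j\le n-1$, the ratio $G_{i,j}/(G_{0,i}G_{0,j})$ is the increment of the function $-\eps\G_1/\G_2$ from $i\eps$ to $j\eps$. Therefore
\[
G_{i,j}=G_{0,i}G_{0,j}\sum_{k=i}^{j-1}\frac{G_{k,k+1}}{G_{0,k}G_{0,k+1}}.
\]
Each term here is $1+O(\eps^2)$ times the corresponding term of (\ref{cox}), and all the terms are positive. Hence $G_{i,j}=(1+O(\eps^2))\,v_{i,j}$ uniformly for $0\le i<j\le n-1$. Both arrays are skew-symmetric and antiperiodic in each index, so this holds for all $i,j$.
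\end{proof}

\subsection{Curves from limits of friezes}

\begin{definition}[\cite{OT}]
A \emph{closed continuous frieze} is a smooth solution of the Liouville equation
\begin{equation}\label{liou}
FF_{xy}-F_xF_y=1
\end{equation}
that is $T$-antiperiodic in each variable, is positive on the strip $x<y<x+T$, and satisfies $F(x,x)=0$ and $F_y(x,x)=1$.
\end{definition}

\begin{lemma}\label{limit}
Every smooth limit of friezes is a closed continuous frieze.
\end{lemma}

\begin{proof}
By (\ref{conv}), $\eps v_{i,j}\to F(x,y)$ whenever $(i\eps,j\eps)\to(x,y)$. So $F$ vanishes for $x=y$, is antiperiodic, is nonnegative on the strip, and inherits the Pl\"ucker relation
\[
F(x,y)F(z,t)-F(x,t)F(z,y)=F(x,z)F(y,t).
\]
Taking $j=i+1$ in (\ref{conv}) gives $F_y(x,x)=1$. Applying $\partial_z\partial_t$ to the Pl\"ucker relation at $z=x$, $t=y$ then gives (\ref{liou}). A zero of $F$ inside the strip would be a local minimum, hence a critical point, and (\ref{liou}) excludes this.
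\end{proof}

\begin{lemma}\label{hill}
Every closed continuous frieze equals $F_\G$ for a unique $\G\in\cO$.
\end{lemma}

\begin{proof}
By (\ref{liou}), the functions $F$ and $F_x$ have Wronskian $1$ with respect to $y$. So they solve a common equation $\psi_{yy}+q\psi=0$, with $q(x,y)$ smooth. Differentiating the equation for $F$ in $x$ and subtracting the equation for $F_x$ leaves $q_xF=0$. As $F\ne0$ on a dense set, $q$ depends only on $y$.

Let $\G$ solve $\G''+q\G=0$ with initial data (\ref{norm}), so that $[\G,\G']=1$. For each $x$, both $F(x,\cdot)$ and $[\G(x),\G(\cdot)]$ solve this equation, with value $0$ and derivative $1$ at $x$. Hence $F=F_\G$. This equality and (\ref{norm}) force $\G(y)=(-F_x(0,y),F(0,y))$, which gives uniqueness and antiperiodicity. The last condition in (\ref{curve}) is the positivity of $F$.
\end{proof}

We have shown that each $F_\G$ is a limit of friezes, each limit is a closed continuous frieze, and each closed continuous frieze is $F_\G$ for exactly one $\G$. This proves part (i) of Theorem~\ref{main}.

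\section{The symplectic structure}

It remains to compare the two forms. We write each of them as an area.

\subsection{Kirillov's form is the area of a curve}

A tangent vector to $\cO$ at $\G$ is a smooth antiperiodic variation $\xi=(\xi_1,\xi_2)$ of $\G$ with $[\xi,\G']+[\G,\xi']=0$ and $\xi(0)=\xi'(0)=0$. Expanding $\xi$ in the basis $\G,\G'$, we find from the first condition that
\begin{equation}\label{field}
\xi=X\G'-\tfrac12X'\G,\qquad\text{where } X=[\G,\xi]\text{ is $T$-periodic.}
\end{equation}
The variation $\delta_\xi q$ of the potential is determined by the linearized Hill equation
\begin{equation}\label{lin}
\xi''+q\xi=-(\delta_\xi q)\,\G.
\end{equation}
Substituting (\ref{field}) gives $\delta_\xi q=\frac12X'''+2qX'+q'X$. For $k=2cq$, this is the coadjoint action of the vector field $X\,d/dx$ on the element $(k,c)$ of the dual of the Virasoro algebra.

Let $\eta$ be a second tangent vector, with $Y=[\G,\eta]$. \emph{Kirillov's form} \cite{Kir}, normalized as in \cite{OT}, is
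\begin{equation}\label{kir}
\om_K(\xi,\eta)=\int_0^T\bigl(k\,(XY'-X'Y)-c\,X'Y''\bigr)\,dx=-2c\int_0^T Y\,\delta_\xi q\,dx.
\end{equation}

Consider the variations of $\log\varphi$ along $\xi$ and $\eta$, and the plane curve they define:
\[
\alpha=\xi_2/\varphi,\qquad \beta=\eta_2/\varphi,\qquad P=(\alpha,\beta).
\]
At the simple zeros of $\varphi$, both numerators vanish to at least second order. So $P$ is smooth and $T$-periodic, and $P(0)=P(T)=0$. Its signed area is $\frac12\int_0^T[P,P']\,dx$.

\begin{lemma}\label{area}
One has $\displaystyle\om_K(\xi,\eta)=-2c\int_0^T[P,P']\,dx$.
\end{lemma}

\begin{proof}
The second coordinate of (\ref{lin}), with $\xi_2=\alpha\varphi$, reads $-\delta_\xi q=\alpha''+2\alpha'\varphi'/\varphi$. The second coordinate of (\ref{field}), written for $\eta$, reads $2Y\varphi'/\varphi=Y'+2\beta$. Therefore, on $(0,T)$,
\[
-Y\,\delta_\xi q=Y\alpha''+(Y'+2\beta)\,\alpha'=(Y\alpha')'+2\alpha'\beta .
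\]
Integrating over the period, we get $\int Y\,\delta_\xi q\,dx=-2\int\alpha'\beta\,dx=\int[P,P']\,dx$.
\end{proof}

\subsection{The cluster form is the area of an inscribed polygon}

The \emph{cluster form} on $\cF_n$ (see \cite{GSV,OT}) is
\[
\om_n=\sum_{i=2}^{n-3}d\log a_i\wedge d\log a_{i+1}.
\]
By the definition of $\pi_n$, the derivatives of $\log a_i$ along $\xi$ and $\eta$ are the two coordinates of $P(i\eps)$. So the $i$th term of $(\pi_n^*\om_n)(\xi,\eta)$ is $[P(i\eps),P((i+1)\eps)]$. Since $P(0)=P(T)=0$, we may add a zero term at each end of the sum and write
\begin{equation}\label{shoe}
(\pi_n^*\om_n)(\xi,\eta)=\sum\,[P(s),P(t)],
\end{equation}
where $s<t$ run over the pairs of consecutive points of the partition
\[
0,\ 2\eps,\ 3\eps,\ \dots,\ T-2\eps,\ T.
\]
The right-hand side of (\ref{shoe}) is twice the signed area of a closed polygon inscribed in $P$.

\subsection{Passing to the limit}

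For $s\le x\le t$ we have $P(s)=P(x)+(s-x)P'(x)+O(\eps^2)$, and hence
\[
[P(s),P(t)]=\int_s^t[P(s),P'(x)]\,dx=\int_s^t[P,P']\,dx+O(\eps^3).
\]
Summing over the partition and applying Lemma~\ref{area}, we obtain
\[
(\pi_n^*\om_n)(\xi,\eta)=\int_0^T[P,P']\,dx+O(\eps^2)=-\frac1{2c}\,\om_K(\xi,\eta)+O(n^{-2}).
\]
Together with Proposition~\ref{sample}, this gives part (ii) and finishes the proof of Theorem~\ref{main}. \qed

\begin{example}
Let $T=\pi$ and $\G=(\cos x,\sin x)$, so that $q=1$. Take $X=\cos4x-4\cos2x+3$ and $Y=\sin4x-2\sin2x$. Then $\delta_\xi q=24\sin4x$, and (\ref{kir}) gives $\om_K(\xi,\eta)=-24\pi c$. The curve
\[
P=(\sin4x-2\sin2x,\ 2\cos2x-\cos4x-1)
\]
is a cardioid of area $6\pi$, so the values of the cluster form tend to $12\pi$. This confirms the factor $-1/(2c)$. The preprint version of \cite{OT} gives $-1/(4c)$, a discrepancy that does not affect the theorem stated there.
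\end{example}

\begin{remark}
The limit does not depend on our particular way of sampling. Take any two tangent vectors at any point of $\cF_n$, and let $\alpha_i$ and $\beta_i$ be the derivatives of $\log a_i$ along them. These vanish for $i=1$ and $i=n-1$, so the value of $\om_n$ is
\[
\sum_{i=2}^{n-2}\alpha_i(\beta_{i+1}-\beta_{i-1})=-\sum_{i=2}^{n-2}\beta_i(\alpha_{i+1}-\alpha_{i-1}).
\]
Suppose that $(\alpha_i,\beta_i)-P(i\eps)\to0$ uniformly and that $\sum|\beta_{i+1}-\beta_i|$ stays bounded. For $2\le i\le n-2$, replace $\alpha_i$ by $\alpha(i\eps)$ in the first expression, and then $\beta_i$ by $\beta(i\eps)$ in the second. Each step changes the value by $o(1)$, and the result is (\ref{shoe}). So the limit is again $-\om_K(\xi,\eta)/(2c)$.
\end{remark}

\end{document}
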